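# Adaptive anisotropic regression by maximum marginal likelihood with multi-bandwidth Gaussian processes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gaussian process regression is usually carried out by maximizing the marginal likelihood over an amplitude, a noise variance and one length scale per predictor. Existing adaptation theory for such kernels concerns specially designed hyperpriors or validation. We prove that the procedure used in practice is itself adaptive. With no restriction on the length scales, the amplitude or the design distribution, its predictive mean and variance converge at the anisotropic minimax rate, up to logarithms. They also adapt to irrelevant predictors and to the intrinsic dimension of the design. The ambient dimension $d$ enters only through an additive term $d\log^2 n/n$. We show that this term is sharp up to logarithms, and that a simple penalty replaces $d$ by $\log(nd)$.

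*Key words and phrases:* Adaptive, anisotropic, automatic relevance determination, empirical Bayes, Gaussian process, oracle inequality.

## 1. Introduction

A standard choice in Gaussian process regression with $d$ predictors is the *automatic relevance determination* (ARD) kernel

$$k(x,x')=\tau^2\exp\Big\{-\sum_{j=1}^d a_j^2(x_j-x_j')^2\Big\}\tag{1.1}$$

[Neal (1996); see Cai (2026) for a recent account]. The inverse bandwidths $a_j$, the amplitude $\tau$ and the noise level $\sigma$ are usually fitted by maximizing the marginal likelihood, and are then plugged into the Gaussian predictive formulas [Rasmussen and Williams (2006), Chapter 5].

The benchmark for this procedure is classical. If the regression function depends on $s$ predictors, with smoothness $\alpha_1,\dots,\alpha_s$, the minimax squared error is of order $n^{-2\alpha_0/(2\alpha_0+1)}$, where $\alpha_0^{-1}=\sum_j\alpha_j^{-1}$ [Stone (1982), Hoffmann and Lepski (2002)]. A procedure is adaptive if it attains this rate without being told the relevant predictors or their smoothness.

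Adaptation is well understood when the bandwidths receive a hyperprior. Van der Vaart and van Zanten (2009) treated a single bandwidth. Bhattacharya, Pati and Dunson (2014) treated (1.1), using a Dirichlet–gamma hyperprior that confines the bandwidth vector to a region $\prod_j(1\vee a_j)\le r$. Their central observation is that nearby bandwidth vectors can share one cover, so that the union of the models over this region has essentially the entropy of a single model. Other hyperpriors have been designed for projections [Tokdar (2011)], for many predictors [Yang and Tokdar (2015), Castillo and Randrianarisoa (2024)] and for low-dimensional designs [Yang and Dunson (2016), Tang et al. (2024)]. Related rates are known for kernel ridge regression with bandwidths prescribed or chosen on a validation sample [Hang and Steinwart (2021), Hamm and Steinwart (2021)].

Much less is known about the marginal likelihood. Adaptive rates are available for a multiplicative scale or a regularity index [Szabó, van der Vaart and van Zanten (2013), Sniekers and van der Vaart (2015), Knapik et al. (2016), Rousseau and Szabó (2017)]. The closest result for the squared exponential kernel, by Hadji and Szabó (2021), concerns a sequence model that mimics the eigenvalues for one bandwidth. In these Gaussian examples the hyperparameter changes the eigenvalues of the covariance but not its eigenvectors. Nieman and Szabó (2025) tune hyperparameters through a variational approximation to a hierarchical posterior. The bounds of Teckentrup (2020) and Wynne, Briol and Girolami (2021) keep the estimated hyperparameters in fixed bounded sets. Karvonen and Oates (2023) and Pramanick and Karvonen (2026) consider noiseless responses, and Qaqish, Banerjee and Li (2026) estimate the parameters of a correctly specified process. To our knowledge, it has remained open whether maximum marginal likelihood with the kernel (1.1) is adaptive.

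There are three difficulties. The covariance matrices neither commute nor form a totally ordered family. The parameter space is unbounded, and no hyperprior discounts its extremes. Finally, signal and noise are confounded: at distinct design points the kernel matrix tends to $\tau^2I$ as the $a_j$ grow, so that only $\tau^2+\sigma^2$ is identified.

This article settles the question, up to logarithmic factors, for every design distribution. We carry the shared-cover idea of Bhattacharya, Pati and Dunson (2014) from balls of functions to covariance matrices, and show that the whole unbounded family (1.1) has entropy $O(d\log n)$ in the positive definite order when $d\le n$. The log-determinant in the likelihood then does the work of their hyperprior. To deal with confounding, we work only with the difference between the fitted covariance and the true noise covariance. We also prove a lower bound which shows how many irrelevant predictors the method can tolerate.

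Section 2 fixes notation. Section 3 states the upper bounds, the oracle inequality behind them, a posterior contraction theorem and the lower bound. Section 4 contains auxiliary results, Section 5 proves the theorems, and Section 6 discusses their limits.

## 2. Preliminaries

For vectors, $|\cdot|$ is the Euclidean norm, $a\cdot x$ is the coordinatewise product and $a^*=\prod_ja_j$. For matrices, $\|\cdot\|$ and $\|\cdot\|_F$ are the operator and Frobenius norms, and $\preceq$ is the positive semidefinite order. Subvectors and submatrices are written $z_S$ and $M_{SS'}$. If $M$ has singular values $s_i$, its *soft rank* is

$$\rho(M)=\sum_i\frac{s_i^2}{1+s_i^2}.$$

Deleting rows or columns cannot increase $\rho$.

For $\alpha\in(0,\infty)^s$, the class $C^\alpha(\mathbb R^s)$ consists of the functions with the following property, for each $j$. On every line parallel to the $j$th axis, the derivatives of order $0,\dots,\lceil\alpha_j\rceil-1$ are bounded and the last is Hölder of order $\alpha_j-\lceil\alpha_j\rceil+1$, uniformly over lines. The largest of these bounds is the Hölder norm.

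We observe $n\ge2$ independent copies of $(X,Y)$, where

$$Y=f_0(X)+e,\qquad X\sim Q.\tag{2.1}$$

Here $Q$ is any distribution on $\mathbb R^d$ and $|f_0|\le B$. The error is independent of $X$, centered and sub-Gaussian, with unknown variance $\sigma_0^2$. We are given a number $\sigma_*\in(0,\sigma_0]$.

Constants $c,C$ may depend on $B,\sigma_*,\sigma_0$ and the sub-Gaussian norm, and on $s$, $\alpha$ and the Hölder norm where these appear. Except in Theorem 3.4, they do not depend on $n$, $d$ or $Q$.

We use three standard facts.

**(F1)** Let $e$ have i.i.d. centered sub-Gaussian entries of variance one. For fixed $M$, $b$ and $t\ge1$, each of the inequalities

$$|e^TMe-\operatorname{tr}M|\le C(\|M\|_F\sqrt t+\|M\|t),\qquad |b^Te|\le C|b|\sqrt t,\qquad |Me|^2\le C(\|M\|_F^2+\|M\|^2t)$$

holds with probability at least $1-2e^{-t}$ [Rudelson and Vershynin (2013)].

**(F2)** Given numbers in $[0,1]$, let $Z$ be their sum over a uniformly random subset of fixed size. Then $P(Z\le EZ/2)\le e^{-EZ/8}$. This is Chernoff's bound, which holds without replacement by Theorem 4 of Hoeffding (1963).

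**(F3)** If $V\subset\mathbb R^N$ is a subspace of dimension $p$, there are at most $(N+1)^{p+1}$ sets of the form $\{j:z_j>h\}$ with $z\in V$ and $h\in\mathbb R$ [Sauer (1972), Dudley (1978)].

## 3. Main results

A hyperparameter is a pair $\lambda=(k,\sigma)$, where $\sigma\ge\sigma_*$ and $k$ is a positive semidefinite kernel with constant diagonal $k(x,x)=\tau^2$. Write $y=(Y_i)$, $f=(f_0(X_i))$, $K=(k(X_i,X_j))$, $k_x=(k(x,X_i))$ and $\Sigma_\lambda=K+\sigma^2I$. Up to a constant, minus twice the log marginal likelihood is

$$\ell(\lambda)=y^T\Sigma_\lambda^{-1}y+\log\det\Sigma_\lambda .$$

The infimum need not be attained, so by a *minimizer* of a criterion we mean any measurable choice within $1$ of its infimum.

The predictive distribution of a new response at $x$ is normal, with mean and variance

$$m_\lambda(x)=k_x^T\Sigma_\lambda^{-1}y,\qquad v_\lambda(x)=\tau^2+\sigma^2-k_x^T\Sigma_\lambda^{-1}k_x .$$

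We measure its error by

$$L(\lambda)=\int\Big[\{(m_\lambda-f_0)^2\wedge1\}+\{(v_\lambda-\sigma_0^2)^2\wedge1\}\Big]\,dQ .$$

For Gaussian errors, $CL(\lambda)$ bounds the $Q$-average squared Hellinger distance between the predictive and the true conditional distributions. In all cases it bounds the squared $L_2(Q)$ error of $m_\lambda$ truncated to $[-B,B]$, so the classical minimax lower bounds apply to $L$.

### 3.1. Adaptive estimation of anisotropic functions

The procedure of interest is the following.

**(ML)** Let $\hat\lambda$ minimize $\ell$ over the kernels (1.1), with $a\in[0,\infty)^d$, $\tau\ge0$ and $\sigma\ge\sigma_*$.

Suppose that $f_0(x)=g(x_J)$, where $J\subset\{1,\dots,d\}$ has $s$ elements and $g\in C^\alpha(\mathbb R^s)$. For $a\in[1,\infty)^s$, let $H(a)$ be the number of cubes $i+[0,1)^s$, $i\in\mathbb Z^s$, in which $a\cdot X_J$ falls with positive probability. Put

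$$R_n=\log n\ \inf_{a\in[1,\infty)^s}\Big\{\sum_{j=1}^sa_j^{-2\alpha_j}+\frac{H(a)\log^{s+1}n}{n}\Big\}.$$

**Theorem 3.1.** *For every $d$ and $Q$, the procedure (ML) satisfies*

$$EL(\hat\lambda)\le C\Big(R_n+\frac{d\log^2n}{n}\Big).$$

*In particular, if $Q$ is supported on $[0,1]^d$, then*

$$EL(\hat\lambda)\le C\Big(n^{-2\alpha_0/(2\alpha_0+1)}\log^{s+2}n+\frac{d\log^2n}{n}\Big).\tag{3.1}$$

Thus (ML) attains the minimax rate up to logarithms for every $J$ and $\alpha$, and it continues to do so when $d$ grows as fast as $n^{1/(2\alpha_0+1)}$. It also adapts to the design. If $\alpha_j=\beta$ for all $j$ and $H(b,\dots,b)=O(b^{d_0})$ for some $d_0>0$, then $R_n=O(n^{-2\beta/(2\beta+d_0)}\log^{s+2}n)$.

### 3.2. Adaptive dimension reduction

Two variants are suited to very many predictors and to unknown directions, respectively.

**(MLP)** Minimize $\ell(\lambda)+\#\{j:a_j>0\}\log n\log(nd)$ over the same set as in (ML).

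**(MLM)** Minimize $\ell$ over the kernels $\tau^2\exp\{-|M(x-x')|^2\}$, with $M\in[-n,n]^{q\times d}$, $0\le\tau\le n$ and $\sigma\ge\sigma_*$.

**Theorem 3.2.** *(i) In the setting of Theorem 3.1, (MLP) satisfies*

$$EL(\hat\lambda)\le C\Big(R_n+\frac{\log^2n\,\log(nd)}{n}\Big).$$

*(ii) Let $Q$ be supported on $[0,1]^d$ and let $f_0(x)=g(Ux)$, where $g\in C^\alpha(\mathbb R^s)$, $s\le q$, $U\in[-1,1]^{s\times d}$ and $UX\in[-1,1]^s$ almost surely. Then (MLM) satisfies (3.1) with $qd$ in place of $d$.*

### 3.3. A common oracle inequality

Both theorems follow from a result for general kernel families. For a set $\Lambda$ of hyperparameters, let $\mathcal N_n(\Lambda)$ be the least integer with the following property. For every list of $2n$ points there are that many positive definite matrices such that, for each $\lambda\in\Lambda$ with $\tau^2+\sigma^2\le e^{n^2}$, the covariance matrix at these points satisfies

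$$(1-n^{-2})\Gamma\preceq\Sigma_\lambda\preceq(1+n^{-2})\Gamma\tag{3.2}$$

for one of the matrices $\Gamma$. Define also

$$D(\lambda)=f^T\Sigma_\lambda^{-1}f+\sigma_0^2\operatorname{tr}\Sigma_\lambda^{-1}-n+\log\det(\Sigma_\lambda/\sigma_0^2).$$

This is twice the Kullback–Leibler divergence of $N(f,\sigma_0^2I)$ from $N(0,\Sigma_\lambda)$.

**Theorem 3.3.** *There are constants $C_0,C$ for which the following holds. Let $\Lambda$ be a countable disjoint union of sets $\Lambda_i$, and let $\Delta_i\ge0$ satisfy $\sum_i\mathcal N_n(\Lambda_i)e^{-\Delta_i}\le1$. Let $\operatorname{pen}$ be a nonrandom function with $\operatorname{pen}\ge C_0\Delta_i$ on $\Lambda_i$. If $\hat\lambda$ minimizes $\ell+\operatorname{pen}$ over $\Lambda$, then*

$$EL(\hat\lambda)\le\frac{C\log n}{n}\inf_{\lambda\in\Lambda}\{ED(\lambda)+\operatorname{pen}(\lambda)+\log n\}.$$

With a single class, the penalty can be the constant $C_0\log\mathcal N_n(\Lambda)$, which does not affect the minimization. The theorem therefore covers the unpenalized marginal likelihood.

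### 3.4. Rates of contraction of the empirical Bayes posterior

The loss $L$ does not require signal and noise to be separated. For a regular design and a nonzero signal they can be separated. Let $\Pi_\lambda(\cdot\mid\text{data})$ be the Gaussian process posterior of the regression function, and let $\|\cdot\|_n$ be the empirical $L_2$ norm.

**Theorem 3.4.** *In the setting of Theorem 3.1, fix $d$. Let $Q$ have a density on $[0,1]^d$ bounded away from zero and infinity, and let $\int f_0^2\,dQ>0$. Restrict (ML) to $\tau\le n$. Then, with probability tending to one,*

$$\prod_{j=1}^d(1\vee\hat a_j)\le Cn^{1/(2\alpha_0+1)}\log^{2d+1}n$$

*and*

$$(\hat\sigma-\sigma_0)^2+\int\|h-f_0\|_n^2\,d\Pi_{\hat\lambda}(h\mid\mathrm{data})\le Cn^{-2\alpha_0/(2\alpha_0+1)}\log^{3d+2}n .$$

Up to logarithms, the first bound places $\hat a$ in the region that Bhattacharya, Pati and Dunson (2014) enforce through their hyperprior. By Markov's inequality, the second gives the empirical Bayes counterpart of their posterior contraction theorem for regression.

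### 3.5. A lower bound in high dimensions

ARD has been observed to overfit [Qi et al. (2004)]. In linear models, the marginal likelihood retains any feature whose standardized score exceeds a fixed threshold [Faul and Tipping (2002)]. The same mechanism shows that the last term of (3.1) is needed.

**Theorem 3.5.** *Let $f_0=0$, let the errors be $N(0,1)$, and let $Q$ be uniform on the $d$ coordinate vectors of $\mathbb R^d$. If $d/\log n\to\infty$ and $d\log n/n\to0$, then (ML) satisfies $P\{L(\hat\lambda)\ge cd/n\}\to1$.*

Hence, in the worst case over designs on $[0,1]^d$, both terms of (3.1) are sharp up to logarithms. The critical number of predictors is $n^{1/(2\alpha_0+1)}$.

## 4. Auxiliary results

Since $L\le2$, the upper bounds need only be proved for $n$ larger than a constant. We assume this from now on.

### 4.1. Properties of multi-bandwidth covariance matrices

The first lemma plays the part of Lemma 4.5 of Bhattacharya, Pati and Dunson (2014). Rounding the matrix entries would require exponentially fine grids, because $\tau$ may be exponentially large. We compare spectral densities instead.

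**Lemma 4.1.** *Let $\Lambda$ consist of the hyperparameters in (ML) for which $a$ vanishes outside a given set of $p$ coordinates. Then $\log\mathcal N_n(\Lambda)\le C(p+1)\log\{n(p+1)\}$.*

*Proof.* Fix points $x_1,\dots,x_N$, where $N=2n$, and let $G_a$ be their kernel matrix when $\tau=1$. A coordinate on which all points agree can be dropped, so assume there is none. Put $\omega=e^{-2n^2}/(p+1)$.

Call a value of $a_j$ *active* if $\omega\le a_j|x_{ij}-x_{i'j}|\le1/\omega$ for some pair $i,i'$. On the logarithmic scale, the active values form a union of at most $N^2$ closed intervals of length $2\log(1/\omega)$.

Move each inactive $a_j$ to a nearest active value. During the move, each product $a_j|x_{ij}-x_{i'j}|$ stays in $[0,\omega]$ or stays in $[1/\omega,\infty)$. The corresponding factor of the kernel therefore changes by at most $\omega$, and $G_a$ changes by at most $Ne^{-2n^2}$ in operator norm.

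Next put $R=8n^2+2p$ and $\eta=n^{-3}/(p+2R)$. Obtain $b$ by rounding each $\log a_j$ to the grid $\eta\mathbb Z$. For $Z\sim N(0,I_p)$ and $w\in\mathbb R^N$,

$$w^TG_aw=E\Big|\sum_lw_l\exp\{\mathrm i\sqrt2\,(a\cdot Z)^Tx_l\}\Big|^2,$$

and the integrand is at most $N|w|^2$. At a point $a\cdot z$ with $|z|^2\le R$, the ratio of the densities of $a\cdot Z$ and $b\cdot Z$ is

$$\prod_j\frac{b_j}{a_j}\exp\Big\{\frac{z_j^2}2\Big(\frac{a_j^2}{b_j^2}-1\Big)\Big\}\le e^{\eta p+2\eta R}=e^{1/n^3}.$$

Moreover, $P(|Z|^2>R)\le2^{p/2}e^{-R/4}\le e^{-2n^2}$. It follows that

$$G_a\preceq e^{1/n^3}G_b+Ne^{-2n^2}I,$$

and the same holds with $a$ and $b$ interchanged.

Finally, replace $\tau^2$ by $\tau^2\vee e^{-n^2}$, and round $\log\tau^2$ and $\log\sigma^2$ to the grid $n^{-3}\mathbb Z$. Let $\Gamma$ be the resulting covariance matrix. Since $\tau^2\le e^{n^2}$, each of $\Sigma_\lambda$ and $\Gamma$ is bounded by $e^{3/n^3}$ times the other plus $Cne^{-n^2}I$. Both dominate $\sigma_*^2I/2$, so (3.2) follows. Each of the $p+2$ rounded parameters takes at most $\{n(p+1)\}^C$ values. ∎

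**Lemma 4.2.** *Let $z_1,\dots,z_n\in\mathbb R^s$ lie in a union of $H$ unit cubes, and let $K=(\tau^2e^{-|z_i-z_j|^2})$ with $\tau\le n$. For $\sigma\ge\sigma_*$,*

$$\log\det(I+K/\sigma^2)\le CH\log^{s+1}n .$$

*Proof.* The determinant of a positive definite matrix is at most the product of the determinants of its diagonal blocks. It therefore suffices to treat one cube, which we center at the origin. Expand

$$e^{-|z-z'|^2}=e^{-|z|^2}e^{-|z'|^2}\sum_{l\ge0}\frac{(2z^Tz')^l}{l!}$$

and split the sum at $l_0=\lceil s+3\log n\rceil$. This gives $K=K_1+K_2$ with both parts positive semidefinite. The first has rank at most $l_0^s$ and norm at most $n^3$. The diagonal entries of the second are at most $\tau^2P\{\mathrm{Poisson}(s/2)\ge l_0\}\le n^2e^{s-l_0}\le1/n$. Thus the log-determinant is at most $l_0^s\log(1+n^3/\sigma^2)+1/\sigma^2$. ∎

The next lemma bounds $D$ by an approximation term and a log-determinant, as in Seeger, Kakade and Foster (2008). The approximation follows Lemma 4.2 of Bhattacharya, Pati and Dunson (2014), localized to the design in the manner of Hamm and Steinwart (2021).

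**Lemma 4.3.** *Let $f_0(x)=g(Ux)$, where $g\in C^\alpha(\mathbb R^s)$ and $U$ is an $s\times d$ matrix. Define $H(a)$ with $UX$ in place of $X_J$. For $a\in[1,\infty)^s$, let $\lambda$ have $\sigma=\sigma_0$ and kernel $\exp\{-|a\cdot U(x-x')|^2\}$. Then, almost surely,*

$$D(\lambda)\le C\Big\{n\sum_ja_j^{-2\alpha_j}+H(a)\log^{s+1}n\Big\}.$$

*Proof.* We have $\sigma_0^2\operatorname{tr}\Sigma_\lambda^{-1}\le n$, and Lemma 4.2 bounds the log-determinant. Put $z_i=a\cdot UX_i$ and $\tilde g(z)=g(z_1/a_1,\dots,z_s/a_s)$, where in the last expression $z_j$ denotes a coordinate of $z$. The remaining term is

$$f^T\Sigma_\lambda^{-1}f=\min_{h\in\mathbb H}\Big\{\sigma_0^{-2}\sum_i(\tilde g-h)^2(z_i)+\|h\|_{\mathbb H}^2\Big\},\tag{4.1}$$

where $\mathbb H$ is the reproducing kernel Hilbert space of $e^{-|z-z'|^2}$. Let $\phi$ be the $N(0,I_s/4)$ density. The kernel is a multiple of $\phi*\phi$, so $\|\phi*u\|_{\mathbb H}\le C\|u\|_{L_2}$.

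Choose a finitely supported signed measure $\nu$ on $\mathbb R$ such that $\nu*N(0,1/4)$ has mass one and vanishing moments of orders $1,\dots,\lceil\max_j\alpha_j\rceil$. These conditions prescribe finitely many moments of $\nu$, and a Vandermonde system supplies the masses.

Let $A_j$ denote convolution with $\nu*N(0,1/4)$ in the $j$th coordinate. It is bounded in the supremum norm, and Taylor's formula gives $\|(A_j-I)\tilde g\|_\infty\le Ca_j^{-\alpha_j}$. We have

$$A_1\cdots A_s-I=\sum_jA_1\cdots A_{j-1}(A_j-I).$$

Hence the bounded function $u_0=\nu^{\otimes s}*\tilde g$ satisfies $\|\phi*u_0-\tilde g\|_\infty\le C\sum_ja_j^{-\alpha_j}$.

Let $u$ equal $u_0$ within supremum distance $\sqrt{\log n}$ of the $H(a)$ cubes, and zero elsewhere. On these cubes $|\phi*(u-u_0)|\le Cn^{-2}$, while $\|u\|_{L_2}^2\le CH(a)\log^{s/2}n$. Take $h=\phi*u$ in (4.1). ∎

### 4.2. Results for quadratic forms and random subsamples

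We write $\ell(\Sigma)$ and $D(\Sigma)$ for the expressions of Section 3 evaluated at a general $n\times n$ matrix.

**Lemma 4.4.** *Let $\sigma_0=1$, and fix the design and a matrix $\Sigma\succeq\sigma_*^2I/2$. Then*

$$\|\Sigma^{-1}-I\|_F^2\le C\rho(\Sigma-I),\qquad f^T\Sigma^{-1}f+\rho(\Sigma-I)\le CD(\Sigma).\tag{4.2}$$

*For $t\ge1$, with probability at least $1-Ce^{-t}$, the error vector $e=y-f$ satisfies*

$$\big|\ell(\Sigma)-|e|^2-D(\Sigma)\big|\le\tfrac12D(\Sigma)+C_1t,\qquad|\Sigma^{-1}y-e|^2\le C\{D(\Sigma)+t\}.\tag{4.3}$$

*Proof.* For $u\ge\sigma_*^2/2$, both $(1/u-1)^2\le C\{(u-1)^2\wedge1\}$ and $(u-1)^2\wedge1\le C(1/u-1+\log u)$ hold. Summing over the eigenvalues gives (4.2). Next,

$$\ell(\Sigma)-|e|^2-D(\Sigma)=2f^T\Sigma^{-1}e+e^T(\Sigma^{-1}-I)e-\operatorname{tr}(\Sigma^{-1}-I),$$

$$\Sigma^{-1}y-e=\Sigma^{-1}f+(\Sigma^{-1}-I)e.$$

By (4.2), $|\Sigma^{-1}f|^2+\|\Sigma^{-1}-I\|_F^2\le CD(\Sigma)$. Also $\|\Sigma^{-1}-I\|\le C$. Now apply (F1) and the inequality $C\sqrt{Dt}\le D/2+C^2t/2$. ∎

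In the next two lemmas, $S$ is a uniformly random $n$-subset of $\{1,\dots,2n\}$. The first uses ridge leverage scores, for which see Alaoui and Mahoney (2015). It requires neither positivity nor a bound on the entries.

**Lemma 4.5.** *For every $2n\times2n$ matrix $A$ and $t>0$, with probability at least $1-2e^{-t}$,*

$$\rho(A)\le100\,\rho(A_{SS})+440\,t .$$

*Proof.* Draw independent uniform subsets $S_1,S_2$ of size $\lfloor n/2\rfloor$, and complete their union uniformly to a set $S$ of size $n$. By symmetry, $S$ is uniform.

For a matrix $M$ with columns $M_1,\dots,M_{2n}$, the numbers $l_j=M_j^T(I+MM^T)^{-1}M_j$ lie in $[0,1]$ and sum to $\rho(M)$. Deleting columns decreases $MM^T$, so $\rho(M_{\cdot S_1})\ge\sum_{j\in S_1}l_j$. This sum has mean at least $\rho(M)/5$. Hence

$$\rho(M)\le10\,\rho(M_{\cdot S_1})+40t$$

with probability at least $1-e^{-t}$. This is trivial if $\rho(M)\le40t$ and follows from (F2) otherwise.

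Apply this to $A$ with $S_1$, and then, given $S_1$, to $(A_{\cdot S_1})^T$ with $S_2$. The result follows because $A_{S_2S_1}$ is a submatrix of $A_{SS}$. ∎

**Lemma 4.6.** *Let $V\subset\mathbb R^{2n}$ be a subspace of dimension $p$. With probability at least $1-e^{-t}$, every $z\in V$ satisfies*

$$\sum_{j=1}^{2n}(z_j^2\wedge1)\le4|z_S|^2+C\{(p+1)\log n+t\}.$$

*Proof.* By (F3), there are at most $(2n+1)^{2p+2}$ sets $A=\{j:z_j^2>h\}$ with $z\in V$ and $h>0$. By (F2), $P(|A\cap S|\le|A|/4)\le e^{-|A|/16}$. With probability at least $1-e^{-t}$, all these sets therefore satisfy

$$|A|\le4|A\cap S|+16\{(2p+2)\log(2n+1)+t\}.$$

Integrate over $h\in(0,1)$. ∎

## 5. Proofs of the main results

We begin with the oracle inequality. Dividing the responses by $\sigma_0$ and the covariances by $\sigma_0^2$, we may take $\sigma_0=1$. This changes only constants.

### 5.1. Proof of Theorem 3.3

We use the double-sample device of Vapnik and Chervonenkis (1971). Draw $2n$ observations and an independent uniform $n$-subset $S$, and compute $\hat\lambda$ from the observations in $S$. Then $EL(\hat\lambda)=E(W_1+W_2)/n$, where

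$$W_1=\sum_{j\notin S}\{m_{\hat\lambda}(X_j)-f_0(X_j)\}^2\wedge1,\qquad W_2=\sum_{j\notin S}\{v_{\hat\lambda}(X_j)-1\}^2\wedge1 .$$

Condition on all $2n$ covariates. The vectors $y,f,e$ and the functions $\ell,D$ refer to the observations in $S$. Let $\bar f\in\mathbb R^{2n}$ collect all the values of $f_0$. For a vector $u$ indexed by $S$, let $\tilde u\in\mathbb R^{2n}$ be its extension by zeros.

Fix $\lambda_0\in\Lambda$ and put $T=D(\lambda_0)+\operatorname{pen}(\lambda_0)+\log n$. Since $W_1+W_2\le2n$, it suffices to show that

$$W_1+W_2\le CT\log n\tag{5.1}$$

outside an event of conditional probability $C/n$.

*Step 1: the good event.* For each $\Lambda_i$, take a minimal collection of matrices as in (3.2). Each member $\Gamma$ dominates $\sigma_*^2I/2$ and does not depend on $S$ or on the errors.

Associate with $\Gamma$ the numbers $t=\Delta_i+\log n$ and $r=\rho(\Gamma-I)$. Let $V$ be the span of its eigenvectors with eigenvalue greater than $2$. Let $P$ be the orthogonal projection onto $V^\perp$, and put $F=P(\Gamma-I)$. Then

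$$\dim V\le2r,\qquad\|F\|\le1,\qquad\|F\|_F^2\le2r .$$

For each $\Gamma$, the following statements hold together with probability at least $1-Ce^{-t}$:

- (a) the bounds (4.3) for $\Gamma_{SS}$;
- (b) $|F\tilde e|^2\le C(r+t)$;
- (c) $r\le C\{D(\Gamma_{SS})+t\}$;
- (d) $\sum_j(z_j^2\wedge1)\le4|z_S|^2+C\{(r+1)\log n+t\}$ for all $z\in V+\mathbb R\bar f$.

Statements (a) and (b) follow from Lemma 4.4 and (F1), conditionally on $S$. Statement (c) follows from Lemma 4.5 and (4.2), and (d) is Lemma 4.6.

Since $\sum_i\mathcal N_n(\Lambda_i)e^{-\Delta_i}\le1$, these statements hold for all $i$ and $\Gamma$ outside an event of probability $C/n$. We may also require that $|e|^2+|y|^2\le Cn$, and that (4.3) hold for $\lambda_0$ with $t=\log n$. We work on the resulting event. We also assume $T\le n$, since (5.1) is trivial otherwise.

*Step 2: the selected covariance.* We have $\ell(\hat\lambda)\le\ell(\lambda_0)+\operatorname{pen}(\lambda_0)+1\le Cn$. The largest eigenvalue of a covariance matrix is at least any diagonal entry, so

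$$\ell(\hat\lambda)\ge\log(\hat\tau^2+\hat\sigma^2)+(n-1)\log\sigma_*^2 .$$

Thus $\hat\tau^2+\hat\sigma^2\le e^{Cn}$. Consequently the $2n\times2n$ covariance matrix $\hat\Sigma$ of $\hat\lambda$ satisfies (3.2) for some $\Gamma$ attached to the class $\Lambda_i$ containing $\hat\lambda$. Fix this $\Gamma$.

The relation (3.2) passes to principal submatrices. It gives $\|\hat\Sigma_{SS}^{-1}-\Gamma_{SS}^{-1}\|\le Cn^{-2}$, and the two log-determinants differ by at most $2/n$. Replacing $\hat\Sigma_{SS}$ by $\Gamma_{SS}$ therefore changes each of $\ell$, $D$ and $\Sigma^{-1}y$ by at most $1$. Comparing $\hat\lambda$ with $\lambda_0$ and using (4.3), we obtain

$$\tfrac12D(\Gamma_{SS})-C_1t+C_0\Delta_i\le\tfrac32D(\lambda_0)+C_1\log n+\operatorname{pen}(\lambda_0)+2 .$$

Take $C_0=C_1+1$. Together with (c), this yields

$$D(\Gamma_{SS})+t+r\le CT.\tag{5.2}$$

With $u=\hat\Sigma_{SS}^{-1}y$, statement (a) then gives

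$$D(\hat\lambda)+|u-e|^2\le CT.\tag{5.3}$$

*Step 3: the predictive mean.* Put $h=(\hat\Sigma-I)\tilde u$. For $j\notin S$ we have $h_j=m_{\hat\lambda}(X_j)$. On $S$ we have $h_S=y-u$, so $|h_S-f|^2\le CT$ by (5.3).

We show that $h$ is close to $V$. By (3.2), $\hat\Sigma=\Gamma+\Gamma^{1/2}\Xi\Gamma^{1/2}$ with $\|\Xi\|\le n^{-2}$. Therefore

$$Ph=F\tilde e+F(\tilde u-\tilde e)+P\Gamma^{1/2}\Xi\Gamma^{1/2}\tilde u .$$

The first two terms have squared norm at most $CT$, by (b), (5.2) and (5.3). The third has norm at most $1$, because $\|P\Gamma^{1/2}\|\le\sqrt2$ and

$$|\Gamma^{1/2}\tilde u|^2\le2u^T\hat\Sigma_{SS}u=2y^T\hat\Sigma_{SS}^{-1}y\le Cn.$$

Hence $|Ph|^2\le CT$.

The vector $z=h-Ph-\bar f$ lies in $V+\mathbb R\bar f$ and satisfies $|z_S|^2\le CT$. By (d),

$$W_1\le2\sum_j(z_j^2\wedge1)+2|Ph|^2\le CT\log n .$$

*Step 4: the predictive variance.* For $j\notin S$, the number $v_{\hat\lambda}(X_j)$ is the minimum of $b^T\hat\Sigma b$ over vectors $b$ supported on $S\cup\{j\}$ with $b_j=1$. Let $v_j$ be the same minimum for $\Gamma$. By (3.2), their ratio is within $n^{-2}$ of one. It therefore suffices to bound $\sum_{j\notin S}\{(v_j-1)^2\wedge1\}$.

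Dropping the support constraint gives $v_j\ge1/(\Gamma^{-1})_{jj}\ge2-(\Gamma^{-1})_{jj}$. The first inequality of (4.2) holds in any dimension, so

$$\sum_{j\notin S}(1-v_j)_+^2\le\|\Gamma^{-1}-I\|_F^2\le Cr.\tag{5.4}$$

For the other direction, let $\gamma_j=\sup\{z_j^2:z\in V,\ |z_S|\le1\}\in[0,\infty]$. If $\gamma_j\le1$, then $z_S\mapsto z_j$ is a well-defined linear functional of norm $\sqrt{\gamma_j}$. So there is a vector $w$ supported on $S$ with $|w|^2=\gamma_j$ and $w^Tz=z_j$ for all $z\in V$.

Let $b$ be the $j$th coordinate vector minus $w$, and let $F_j$ be the $j$th column of $F$. Then $b\in V^\perp$, and

$$v_j\le b^T\Gamma b=|b|^2+b^TFb\le1+2\gamma_j+3|F_j| .$$

Whatever the value of $\gamma_j$, it follows that

$$(v_j-1)_+^2\wedge1\le8(\gamma_j\wedge1)+18|F_j|^2.\tag{5.5}$$

It remains to sum the $\gamma_j\wedge1$. Let the columns of $O$ be an orthonormal basis of $V$. For $\epsilon>0$ and an auxiliary standard normal vector $Z$, put

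$$z=O\,(O_{S\cdot}^TO_{S\cdot}+\epsilon I)^{-1/2}Z\in V.$$

Then $E_Z|z_S|^2\le\dim V$, and $\operatorname{var}z_j\uparrow\gamma_j$ as $\epsilon\downarrow0$. Also $E_Z(z_j^2\wedge1)\ge c(\operatorname{var}z_j\wedge1)$. Taking expectations in (d) and letting $\epsilon\downarrow0$ gives $\sum_j(\gamma_j\wedge1)\le CT\log n$.

Combining this with (5.2), (5.4) and (5.5), we get $W_2\le CT\log n$, which proves (5.1). Taking expectations and minimizing over $\lambda_0$ completes the proof. ∎

### 5.2. Proofs of Theorems 3.1 and 3.2

For Theorem 3.1 we may assume $d\le n$. Lemma 4.1 gives $\log\mathcal N_n(\Lambda)\le Cd\log n$. Apply Theorem 3.3 with one class and a constant penalty, and bound $D$ by Lemma 4.3 with $Ux=x_J$. This proves the first claim. If $Q$ is supported on $[0,1]^d$, then $H(a)\le2^sa^*$, and (3.1) follows from the choice

$$a_j=n^{\alpha_0/\{\alpha_j(2\alpha_0+1)\}}.\tag{5.6}$$

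For Theorem 3.2(i), partition the hyperparameters according to the support of $a$. There are at most $d^p$ supports of size $p$. By Lemma 4.1, the weights $\Delta=C(p+1)\log(nd)$ satisfy the summability condition when $C$ is large. For large $n$, the penalty $(p+1)\log n\log(nd)$ exceeds $C_0\Delta$, and it differs from the penalty in (MLP) by a constant. Theorem 3.3 and Lemma 4.3 give the result.

For (ii) we may assume $qd\le n$. Round $\tau^2$ and the entries of $M$ to $n^{-8}\mathbb Z$, and round $\log\sigma^2$ to $n^{-3}\mathbb Z$. The function $z\mapsto e^{-|z|^2}$ is 1-Lipschitz, so each kernel entry changes by at most $2n^{-5}$. Thus (3.2) holds, and $\log\mathcal N_n\le Cqd\log n$.

With $a$ as in (5.6), each $a_j\le n$. Hence $\operatorname{diag}(a)U$, padded with zero rows, is an admissible $M$. Since $H(a)\le4^sa^*$, Theorem 3.3 and Lemma 4.3 again apply. ∎

### 5.3. Proof of Theorem 3.4

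Put $r_n=n^{1/(2\alpha_0+1)}\log^{d+1}n$. Let $K$ and $\Sigma=K+\hat\sigma^2I$ be the fitted $n\times n$ matrices, and let $u=\Sigma^{-1}y$. The hyperparameter given by (5.6) has $\tau=1$, and Lemmas 4.1 and 4.3 show that $T\le Cr_n$ for it. By (5.3) and (4.2), with probability tending to one,

$$f^T\Sigma^{-1}f+\rho(\Sigma-I)+|u-e|^2\le Cr_n.\tag{5.7}$$

With probability tending to one we also have $|f|^2\ge cn$ and $|e|^2\le Cn$. Moreover, every axis-parallel box of volume $v$ in the cube contains between $cnv-C\log n$ and $C(nv+\log n)$ design points. This follows from Bernstein's inequality and a union bound over the boxes with corners in $n^{-1}\mathbb Z^d$.

By (5.7), $\Sigma$ has at most $Cr_n<n$ eigenvalues above $2$, so $\hat\sigma^2\le2$. Also $\|\Sigma\|\ge|f|^2/(f^T\Sigma^{-1}f)\ge cn/r_n$.

Let $b_j=\lceil1\vee\hat a_j\rceil$, and divide the $j$th side of the cube into $b_j$ equal parts. Within a box, the kernel is at least $\hat\tau^2e^{-d}$. Between boxes whose indices differ by $i\in\mathbb Z^d$, it is at most $\hat\tau^2\prod_j\exp\{-(|i_j|-1)_+^2/4\}$. Bounding $\|K\|$ by its largest row sum gives

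$$\hat\tau^2(n/b^*+\log n)\ge cn/r_n.\tag{5.8}$$

We now attach a unit vector $w$ to each box of a partition with $b'_j$ parts on the $j$th side.

- If $b^*\le n/\log^2n$, set $b'=b$, and let $w$ be the normalized indicator of the design points in the box.
- Otherwise, choose integers $1\le b_j'\le b_j$ with product between $n/(2\log^2n)$ and $n/\log^2n$. This is possible by lowering the $b_j$ one unit at a time. Let $w$ be the indicator of one design point in the box.

In both cases, (5.8) gives $w^TKw\ge cn/(r_n\log^2n)$, which tends to infinity.

Number the boxes from zero in each direction, and keep those whose indices are all multiples of $\lceil\log n\rceil$. Kernel entries between different retained boxes are at most $1/n$, because $\hat\tau\le n$. These entries form a matrix of norm at most $1$. Thus $K$ has at least $(b')^*/\lceil\log n\rceil^d$ eigenvalues above $2$, and so $(b')^*\le Cr_n\log^dn$. This excludes the second case for large $n$, and proves the first claim.

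Put $\bar r_n=r_n\log^{2d+1}n$. Lemma 4.2 now gives

$$\operatorname{tr}(K\Sigma^{-1})\le\log\det(I+K/\hat\sigma^2)\le C\bar r_n.$$

At least half the eigenvalues of $K$ are therefore at most $C\bar r_n/n$. Since $\rho(\Sigma-I)\le Cr_n$, it follows that $(\hat\sigma^2-1)^2\le C\bar r_n/n$.

At the design points, the posterior covariance is $\hat\sigma^2K\Sigma^{-1}$, whose trace is at most $C\bar r_n$. The posterior mean is $y-\hat\sigma^2u$. Its error $(e-u)+(1-\hat\sigma^2)u$ has squared norm at most $C\bar r_n$, since $|u|^2\le Cn$. Dividing by $n$ proves the second claim. ∎

### 5.4. Proof of Theorem 3.5

Let $n_j$ and $\bar y_j$ be the number and the mean of the responses at the $j$th coordinate vector. Given a design with all $n_j>0$, the variables $z_j=\sqrt{n_j}\,\bar y_j$ are independent standard normal. Put $\theta_j=1\{z_j^2>4\}$, and note that $E\theta_j>1/25$. With probability tending to one,

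$$\frac n{2d}\le n_j\le\frac{2n}d\ \text{ and }\ |\bar y_j|\le1\ \text{ for all }j,\qquad\sum_j\theta_j\ge\frac d{25},\qquad|z|^2\le2d,\qquad\big||y|^2-n\big|\le\sqrt{n\log n}.$$

We first exhibit a hyperparameter that fits the noise. Take $\tau=\sigma=1$, and choose $a_j$ so that $e^{-2a_j^2}=1-\theta_j/n_j$. Let $b_j\in\mathbb R^n$ be the normalized indicator of the $j$th group, and let $w$ have entries $e^{-a_j^2}$ on that group. The covariance matrix is $I+\sum_j\theta_jb_jb_j^T+ww^T$, with $|w|^2\le n$. Hence

$$\ell(\hat\lambda)\le|y|^2-\sum_j\theta_j\Big(\frac{z_j^2}2-\log2\Big)+\log(1+n)+1\le|y|^2-\frac d{25}+2\log n.\tag{5.9}$$

For any $\lambda$, the vector $m$ of fitted values satisfies $y-m=\sigma^2\Sigma_\lambda^{-1}y$. Since $\Sigma_\lambda\succeq\sigma^2I$,

$$\ell(\lambda)\ge\frac{|y-m|^2}{\sigma^2}+n\log\sigma^2\ge n+n\log\frac{|y-m|^2}n .$$

Combine this with (5.9), and use $e^t\le1+t+t^2$ for $|t|\le1$. For large $n$, the fitted values $\hat m$ of $\hat\lambda$ satisfy

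$$|y-\hat m|^2\le|y|^2-\frac d{25}+C\Big(\log n+\frac{d^2}n\Big)\le|y|^2-\frac d{50}.$$

Let $\mu_j$ be the fitted value in group $j$, truncated to $[-1,1]$. Truncation does not move it away from $\bar y_j$, so

$$\frac d{50}\le\sum_jn_j\{\bar y_j^2-(\bar y_j-\mu_j)^2\}\le2\sum_jn_j\bar y_j\mu_j\le2|z|\Big(\sum_jn_j\mu_j^2\Big)^{1/2}.$$

Thus $\sum_jn_j\mu_j^2\ge cd$, and $L(\hat\lambda)\ge d^{-1}\sum_j\mu_j^2\ge cd/(2n)$. ∎

## 6. Discussion

Maximum marginal likelihood adapts at once to anisotropic smoothness, irrelevant predictors and the dimension of the design, without a hyperprior tailored to any of them. It does not charge enough for the search over predictors, which is why a penalty helps when $d$ is large.

The results have several limits. We have not optimized the logarithmic factors, and the constants depend on the noise floor $\sigma_*$. Optimality of $\hat\lambda$ is used in the upper bounds only through comparison with one fixed hyperparameter, but we do not show that a local optimizer passes this comparison. Theorem 3.5 uses a particular design, and we do not know whether it holds for independent continuous predictors. Finally, the theorems do not address frequentist coverage of credible sets, which can fail in the sequence model of Hadji and Szabó (2021).
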